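# Exact replication when the hedge moves the payoff: completeness of markets with stochastic price impact

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a completeness theorem for multi-asset linear order books with random depth, cross-impact and resilience. If liquidity risk is spanned by traded instruments, every bounded claim that is Lipschitz in the hedger's own price impact is replicated exactly, by a unique strategy, at its superhedging price. No Markov, convexity or smallness assumption is needed. For permanent impact the coefficients need only be locally bounded, and unbounded payoffs are allowed. This solves the "true replication problem" left open by Roch. The proof gives global well-posedness for a class of non-Markovian quadratic forward–backward SDEs whose forward volatility depends on $Z$.

## 1. Introduction

Roch [18] added price impact to the liquidity model of Çetin, Jarrow and Protter [9]. Write $\Gamma$ for his random impact coefficient ($2\lambda M$ in his notation). If a hedger holds $X_t$ shares and liquidates at $T$, the stock settles at
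$$S_T-\int_0^T X_t\,d\Gamma_t .$$
An option payoff therefore depends on the whole strategy that hedges it. Roch calls this fixed-point problem the true replication problem. He avoids it by substituting the frictionless delta for $X$ in the payoff, and approximates the resulting exogenous claim in $L^1$.

**Known results on hedging.**

- Bank and Baum [2] treat impact that depends only on the current position, and so disappears on liquidation.
- Bouchard, Loeper and Zou [7] and Becherer and Bilarev [5] characterize superhedging prices by viscosity solutions, in Markov models driven by one Brownian motion. They obtain replication when the solution is sufficiently smooth.
- Bouchard and Tan [8] replicate path-dependent covered options on one asset, provided a dual control problem has an optimizer.
- Itkin and Sánchez-Betancourt [13] replicate monotone convex payoffs under constant impact, with the payoff fixed before liquidation.
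- Bank and Dolinsky [3] allow random depth and resilience subject to a pathwise monotonicity condition. They prove a superhedging duality for exogenous claims.
- Ackermann, Kruse and Urusov [1] study optimal execution in models of the type considered here.

None of these results replicates a payoff with feedback when depth has its own Brownian noise.

**Known results on FBSDEs.** The problem is a coupled forward–backward SDE with random coefficients, a quadratic generator, and $Z$ in the forward volatility. The four step scheme [16] requires deterministic coefficients. The continuation method [12] requires monotonicity. The theory in [17] is one-dimensional. The multidimensional theories [10, 11] require, even for short horizons,
$$\operatorname{Lip}(\text{terminal condition})\cdot\operatorname{Lip}_z(\text{forward volatility})<1 .$$
In our market this would cap the size of the option position.

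**What is new.** Theorems 1 and 2 give exact replication without these restrictions. Corollary 4 solves Roch's problem in his own model. Proposition 5 shows that the spanning assumption cannot be dropped. Theorem 6 is the underlying FBSDE result. To my knowledge it is new even for
$$dJ=Z\,dW,\qquad dY=Z\,dB+U\,dW,\qquad Y_T=H(\omega,J_T).$$

The proof follows Perron's idea of minimizing over supersolutions (see [4] for a Markovian use in target problems). We show that a superhedge leaving a surplus can be made quantitatively cheaper. We then show that nearly optimal superhedges are close to one another. Only standard Itô calculus is used.

## 2. The market and the main results

Let $(B,W)$ be a standard Brownian motion in $\mathbb R^n\times\mathbb R^d$ on $[0,T]$, with its augmented natural filtration. Interest rates are zero, and $\mathbb P$ is a martingale measure for the unaffected prices. Write $x^*_t=\sup_{s\le t}|x_s|$.

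There are $n$ illiquid stocks with unaffected prices $S$, and $d$ liquid instruments with prices $G$. The symmetric impact matrix is $\Gamma$ and the resilience matrix is $\rho$. We assume
$$dS=\sigma\,dB+\nu\,dW,\qquad dG=\Sigma\,dW,\qquad d\Gamma=\mu\,dt+\sum_{i=1}^d\zeta^i\,dW^i. \tag{1}$$
The processes $\sigma,\sigma^{-1},\nu,\Sigma,\Sigma^{-1},\mu,\zeta,\rho$ are progressively measurable and locally bounded. This means that they are bounded on each $[0,\tau_k]$, for increasing stopping times with $\mathbb P(\tau_k=T)\to1$. They may depend on the whole past of $(B,W)$.

The structural assumption is that $\Gamma$ has no $dB$ term: **liquidity shocks are spanned by $G$.** In [18], $G$ is a pair of variance swaps.

A *smooth strategy* is an initial capital $Y_0$ together with adapted, absolutely continuous holdings $(X,\chi)$ in $(S,G)$ that vanish at $0$ and $T$. The quoted stock price is $S+D$, where
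$$dD=-\rho D\,dt+\Gamma\,dX,\qquad D_0=0 .$$
The cash account is $\mathcal C=Y_0-\int(S+D)\cdot dX-\int G\cdot d\chi$. Define the impact remaining after liquidation, and the liquidation wealth, by
$$I=D-\Gamma X,\qquad Y=\mathcal C+\chi\cdot G+X\cdot(S+I)+\tfrac12X\cdot\Gamma X .$$
Thus $Y_T$ is terminal cash and $S_T+I_T$ is the settlement price. Integration by parts gives
$$
\begin{aligned}
dI&=-\rho(I+\Gamma X)\,dt-(d\Gamma)X,\\
dY&=-\big[\tfrac12X\cdot\mu X+X\cdot\rho(I+\Gamma X)\big]dt+Z\cdot dB+U\cdot dW,
\end{aligned}\tag{2}
$$
where
$$Z=\sigma^\top X,\qquad U^i=(\nu^\top X+\Sigma^\top\chi)^i-\tfrac12X\cdot\zeta^iX .$$

As in [1, 5], we pass to the closure. A *strategy* is a triple $(Y_0,X,\chi)$ with progressive holdings and $\int_0^T(|Z|^2+|U|^2)dt<\infty$ a.s. Its dynamics are (2), with $I_0=0$ and $D=I+\Gamma X$. Proposition 3 justifies this extension.

Put $J=(I,\int_0^\cdot D\,dt)$. A *claim* is a jointly measurable real function $H(\omega,x)$ of $\omega$ and a continuous path $x$ such that, for some constant $L$,
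$$|H(\omega,x)-H(\omega,x')|\le L\,(x-x')^*_T .$$
It pays $H(J)$. This includes Lipschitz European options on the settlement price, Asian options on the quoted price, and lookback options on $S+I$.

A strategy *replicates*, *superhedges* or *subhedges* $H$ if $Y_T=H(J)$, $Y_T\ge H(J)$ or $Y_T\le H(J)$, respectively. In each case $J$ is generated by that same strategy.

**Theorem 1 (completeness).** *Suppose $\sigma^{-1},\Gamma,\mu,\zeta,\rho$ are bounded. Every bounded claim $H$ is replicated by exactly one strategy with bounded wealth. Let $\pi(H)$ be its initial capital. Every other superhedge with wealth bounded below has capital greater than $\pi(H)$. Every other subhedge with wealth bounded above has capital less than $\pi(H)$.*

**Theorem 2 (permanent impact, unbounded data).** *Let $\rho=0$, with no global bounds on the coefficients. For a claim $H\ge0$, let $\pi(H)$ be the infimum of the capitals of superhedges with $Y\ge0$. Suppose that either*

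- *$H$ is bounded, or*
- *$\mu$ is positive semidefinite and $\pi(H)<\infty$.*

*Then exactly one such superhedge has capital $\pi(H)$. It replicates $H$ and satisfies $Y\le\sup H$. The mirror statement holds for claims $H\le0$ and subhedges with $Y\le0$.*

For $n=1$, the condition $\mu\ge0$ is Roch's no-arbitrage condition.

**Proposition 3 (implementation).** *For every strategy there are smooth strategies, with the same capital, whose processes $(Y,J)$ converge to those of the given strategy uniformly in probability. If $\rho=0$, the uniform error can be made at most any prescribed $\varepsilon>0$ almost surely.*

**Corollary 4 (Roch's problem).** *Consider the model of [18], with strong solutions for its factor processes and, as there, an invertible volatility matrix for the stock and the two swaps. Let $x\in\mathbb R$ and let $h:\mathbb R\to\mathbb R$ be Lipschitz. Suppose that either $h$ is bounded, or $h\ge0$, $\mu\ge0$ and $\mathbb E\Gamma_T^*<\infty$. Then some strategy satisfies*
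$$Y_T=x\,h\Big(S_T-\int_0^TX\,d\Gamma\Big).$$
*For every $\varepsilon>0$, a continuous finite-variation strategy with the same capital ends with cash within $\varepsilon$, almost surely, of the payoff that it itself produces.*

**Proposition 5 (spanning is necessary).** *Let $n=1$ and $\rho=0$. Replace the equation for $\Gamma$ by $d\Gamma=\zeta^0dB+\zeta\cdot dW$, with $\zeta^0$ locally bounded. Every bounded claim can be replicated with bounded wealth if and only if $\zeta^0=0$ almost everywhere.*

## 3. The forward–backward system

Consider, with $J$ of any finite dimension and $Y$ scalar,
$$
\begin{aligned}
dJ&=b(t,J,Z)\,dt+c(t,J,Z)\,dW,\qquad J_0=x_0,\\
dY&=[g(t,Z)+Z\cdot\theta(t,J)]\,dt+Z\cdot dB+U\cdot dW .
\end{aligned}\tag{3}
$$

**Assumption (A).** The coefficients are random and progressively measurable. There are constants $\kappa\ge1$ and $\kappa_0,\ell\ge0$ such that, for $\phi\in\{b,c\}$,
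$$|\phi(t,0,0)|\le\kappa,\qquad |\phi(t,x,z)-\phi(t,x',z')|\le\kappa_0|x-x'|+\kappa|z-z'|,$$
and
$$g(t,0)=0,\qquad |g(t,z)-g(t,z')|\le\kappa(1+|z|+|z'|)|z-z'|,$$
$$\theta(t,0)=0,\qquad |\theta(t,x)-\theta(t,x')|\le\ell|x-x'| .$$

A *control* is a triple $(Y_0,Z,U)$ with $Z,U$ progressive and a.s. square integrable in time. It determines $(J,Y)$ through (3). We use the terms capital, wealth, claim, superhedge and replicate as before. To *stop* a control is to set $Z=U=0$ from a stopping time on. Its wealth is then constant.

**Theorem 6.**

**(a)** *Under (A), the conclusions of Theorem 1 hold for (3).*

**(b)** *Let $\theta=0$. Suppose (A) holds on each $[0,\tau_k]$, where the $\tau_k$ increase and $\mathbb P(\tau_k=T)\to1$, with $\kappa$ depending on $k$ and $\kappa_0$ fixed. Let $H\ge0$ be a claim, and suppose the infimum $\pi$ of the capitals of superhedges with $Y\ge0$ is finite. Suppose that $H$ is bounded, or $g\le0$, or $g\ge0$. Then exactly one such superhedge has capital $\pi$. It replicates $H$ and satisfies $Y\le\sup H$.*

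We use two elementary facts.

**Symmetry.** Adding a constant to $Y$ preserves (3). Replacing $(Y,Z,U)$ by $(-Y,-Z,-U)$ gives another system satisfying (A), in which $g(t,z)$ becomes $-g(t,-z)$.

**Continuity.** Suppose $Y_0^k\to Y_0$ and $(Z^k,U^k)\to(Z,U)$ in $L^2(dt)$ in probability. Then $(J^k,Y^k)\to(J,Y)$ uniformly in probability. For $J$, stop when $\int|Z^k-Z|^2dt$ reaches $1$ and apply the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities. The drift of $Y^k$ then converges in $L^1(dt)$ in probability, and its stochastic integrals converge. By localization this also holds in setting (b).

## 4. Estimates

Throughout this section (A) holds, $0\le H\le M$, and $L\ge1$. Constants $C$ do not depend on the controls. Put $\xi=(|Z|^2+|U|^2)^{1/2}$.

### 4.1 Bounded wealth

**Lemma 7.** *For a control with $0\le Y\le M$:*

*(a) $\mathbb E\big[(J_T^*)^2+\int_0^T\xi^2dt\big]\le C$.*

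*(b) The formula $d\mathbb Q=\mathcal E\big(-\int\theta(t,J)\cdot dB\big)_T\,d\mathbb P$ defines a probability measure. For every event $F$ and every $x>0$,*
$$\mathbb P(F)\le C/x+e^x\,\mathbb Q(F).$$

*For an arbitrary control:*

*(c) If $Y$ is bounded below and $Y_T\ge0$, then $Y\ge0$.*

*Proof.* (a) The drift of $Y$ is at most $(2\kappa+1)\xi^2+\kappa+\ell^2|J|^2$ in absolute value. Apply Itô's formula to $e^{(4\kappa+4)Y}$. For localizing stopping times $\tau$,
$$\mathbb E\int_0^{t\wedge\tau}\xi^2ds\le C\Big(1+\mathbb E\int_0^{t\wedge\tau}|J|^2ds\Big).$$
BDG gives $\mathbb E(J^*_{t\wedge\tau})^2\le C\big(1+\mathbb E\int_0^{t\wedge\tau}(|J|^2+\xi^2)ds\big)$. Gronwall's and Fatou's lemmas finish the proof.

(b) Let $T_k$ be the first time $|J|\ge k$, capped at $T$. Let $\mathbb Q_k$ have the stochastic exponential stopped at $T_k$ as its density. Under $\mathbb Q_k$, $W$ is still Brownian and the drift of $Y$ obeys the same bound, so (a) holds under $\mathbb Q_k$. Hence
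$$\mathbb E\,\mathcal E_T\ge\mathbb Q_k(T_k=T)\ge1-C/k^2 ,$$
and $\mathbb Q$ is a probability measure. By (a), $\log(d\mathbb P/d\mathbb Q)$ is bounded in $L^1(\mathbb P)$. Split $F$ according to whether this variable exceeds $x$.

(c) By stopping at arbitrarily high levels, we may assume $Y$ is bounded. After a shift of $Y$, (b) applies, and the $\mathbb Q$-drift of $Y$ is $g(t,Z)$. For $\delta>0$ and $\gamma=2(\kappa+\kappa^2/\delta)$, the process $\exp\{-\gamma(Y_t+\delta(T-t))\}$ is a bounded $\mathbb Q$-submartingale with terminal value at most $1$. Thus $Y_t\ge-\delta T$. Let $\delta\downarrow0$. ∎

We call $\mathbb Q$ *the measure of the control*, and put $\tilde B=B+\int\theta(t,J)dt$. Under $\mathbb Q$, $(\tilde B,W)$ is a Brownian motion with the martingale representation property.

### 4.2 A barrier

For two controls, unprimed and primed, write
$$j=J'-J,\qquad y=Y'-Y,\qquad z=Z'-Z,\qquad u=U'-U .$$
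Let $m>0$ be continuous, adapted and nondecreasing, with $m\ge|j|$. Define
$$N=m+\frac{|j|^2}{m}\in[m,2m],\qquad r=\frac{|z|}{N}.$$
Functions of this kind appear in pathwise proofs of maximal inequalities [6]. Let $\delta b$ and $\delta c$ be the differences of the forward coefficients. Itô's formula gives
$$dN=\alpha\,dt+\beta\cdot dW+d\mathcal L,\qquad d\mathcal L=\Big(1-\frac{|j|^2}{m^2}\Big)dm, \tag{4}$$
with $\alpha=(2j\cdot\delta b+|\delta c|^2)/m$ and $\beta=2\,\delta c^\top j/m$. With $a_0=1+2\kappa_0+2\kappa_0^2$,
$$|\alpha|\le N(a_0+5\kappa^2r^2),\qquad |\beta|\le2N(\kappa_0+\kappa r). \tag{5}$$
If $m=\varepsilon\vee j^*$, then $\mathcal L=0$. The absence of a $dB$ term in (4) is what replaces the usual smallness condition.

If $0\le Y\le M$, then under the measure of the unprimed control,
$$dy=\Delta\,dt+z\cdot d\tilde B+u\cdot dW,$$
where
$$\Delta=g(t,Z')-g(t,Z)+Z'\cdot(\theta(t,J')-\theta(t,J)).$$

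**Lemma 8.** *There are positive constants $\bar K,\Lambda$ and a smooth function $K:[0,T]\times[0,M]\to[L,\bar K]$, with $0<K_y\le1$, having the following property. If $0\le Y\le M$, then $V=K(t,Y)N$ satisfies*
$$dV=v\,dt+V^B\cdot d\tilde B+V^W\cdot dW+K\,d\mathcal L,\qquad V^B=NK_yZ,$$
*and, for both choices of sign,*
$$v+|\Delta|\le\frac{\Lambda}{N}\,|z\pm V^B|^2\qquad\text{on }\{N\le M+1\}. \tag{6}$$
*If $\ell=0$, then $\bar K$ depends only on $\kappa_0,L,T$.*

*Proof.* We make $K$ concave in wealth to absorb the quadratic terms, in the spirit of Kobylanski's change of variable [14]. For $a>0$ and $\gamma\ge2$ to be chosen, put
$$\varphi(t)=Le^{a(T-t)},\qquad K(t,y)=\varphi(t)+\frac{1-e^{-\gamma y}}{\gamma\varphi(t)},\qquad w=K_y=\frac{e^{-\gamma y}}{\varphi(t)} .$$
Then
$$1\le\varphi\le K\le2\varphi,\qquad \varphi\le 1/w\le e^{\gamma M}\varphi,\qquad K_{yy}=-\gamma w,\qquad K_t\le-a\varphi/2 .$$
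Itô's formula gives
$$\frac vN=K_t+w\,g(t,Z)-\frac\gamma2w\xi^2+\frac{K\alpha}{N}+\frac{w\,U\cdot\beta}{N}.$$
Put $\Theta=w\xi^2+r^2/w$, so that $\xi r\le\Theta$ and $r^2\le\Theta$. On $\{N\le M+1\}$, (5) and Young's inequality give
$$w|g|\le1+C\Theta,\qquad \frac{w|U||\beta|}{N}\le1+C\Theta,\qquad \frac{K\alpha}{N}\le2a_0\varphi+C\Theta,$$
$$\frac{|\Delta|}{N}\le\kappa(1+2\xi+Nr)r+\ell(\xi+Nr)\le1+\frac{\ell^2}{w}+C\Theta .$$
These constants depend only on $\kappa,\kappa_0,\ell,M$, and not on $a$ or $\gamma$. Hence, for such a constant $C_0\ge1$,
$$\frac{v+|\Delta|}{N}\le\Big(-\frac a2+2a_0+3+\ell^2e^{\gamma M}\Big)\varphi-\frac\gamma2w\xi^2+C_0\Theta .$$
Let $r_\pm=|z\pm V^B|/N$. Since $r\le r_\pm+w\xi$, we have $\Theta\le3w\xi^2+2r_\pm^2/w$. Choose
$$\gamma=6C_0,\qquad a=2(2a_0+3+\ell^2e^{\gamma M}).$$
Then (6) holds with $\Lambda=2C_0e^{\gamma M}\varphi(0)$, and we take $\bar K=2\varphi(0)$. ∎

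Set $K_1=2\bar K+1$.

### 4.3 Comparison

**Lemma 9.** *Let $0\le Y\le M$, with measure $\mathbb Q$, and let $Y'\ge0$. Suppose that*
$$Y_T-Y_T'\le Lj_T^*+\mathcal R$$
*for a random variable $\mathcal R\in[0,M]$. Then for every $\varepsilon>0$,*
$$\mathbb Q\big(\exists t:\ y_t<-K_1(\varepsilon\vee j_t^*)\big)\le C_\varepsilon\,\mathbb E^{\mathbb Q}\mathcal R .$$
*In particular, if $\mathcal R=0$, then $y\ge-K_1j^*$ and $Y_0\le Y_0'$.*

*Proof.* Take $m=\varepsilon\vee j^*$ and put $\Xi=Y-Y'-V$. Then $\Xi\le M$ and $\Xi_T\le\mathcal R$. On $\{\Xi>0\}$ we have $N\le M$. There, by (6), the $\mathbb Q$-drift of $\Xi$ is at least
$$-\frac\Lambda\varepsilon|z+V^B|^2\ge-\frac\Lambda\varepsilon\,\frac{d\langle\Xi\rangle}{dt}.$$
By the Itô–Tanaka formula, $(e^{2\Lambda\Xi/\varepsilon}-1)^+$ is a bounded $\mathbb Q$-submartingale. Doob's inequality gives $\mathbb Q(\sup\Xi>\varepsilon)\le C_\varepsilon\mathbb E^{\mathbb Q}\mathcal R$. Finally, $V+\varepsilon\le K_1m$. For the last statement, let $\varepsilon\downarrow0$. ∎

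### 4.4 A surplus can be converted into a lower price

This is the main step. Changing the hedge changes the payoff, including on events where there is no surplus to absorb the change. The construction below pays for this effect. The estimate is analogous to the Krylov–Safonov weak Harnack inequality.

**Lemma 10.** *Consider a superhedge with $0\le Y\le M$ and measure $\mathbb Q$. Let $0<\varepsilon\le1$ and $F=\{Y_T-H(J)\ge\varepsilon\}$. There is a superhedge with $Y'\ge0$ and*
$$Y_0'\le Y_0-\frac{\varepsilon}{\bar K+1}\,\mathbb Q(F)^q,$$
*where $q>0$ depends only on $\bar K$ and $\Lambda$.*

*Proof.* Assume $\mathbb Q(F)>0$.

**Step 1: borrowing against the surplus.** Let $p_t=\mathbb Q(F\mid\mathcal F_t)$, a continuous martingale. For $x\in[0,1]$ put
$$f(x)=-\frac1{2\Lambda}\log\Big(1-\big(1-e^{-2\Lambda(\bar K+1)}\big)x\Big).$$
Then $f(0)=0$, $f(1)=\bar K+1$ and $f''=2\Lambda(f')^2$. Define
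$$q=f'(1),\qquad e_t=\frac{\varepsilon\,(p_t^*)^q}{\bar K+1},\qquad \psi_t=e_t\,f(p_t/p_t^*).$$
We have
$$0\le\psi\le\varepsilon,\qquad \psi_0=(\bar K+1)e_0,\qquad \psi_T=\varepsilon1_F .$$
The maximum $p^*$ increases only when $p=p^*$. Its contribution to $d\psi$ is therefore $(f(1)-f'(1)/q)\,de=\bar K\,de$. Martingale representation and the identity for $f''$ give
$$d\psi=\psi^B\cdot d\tilde B+\psi^W\cdot dW+\frac\Lambda{e}\big(|\psi^B|^2+|\psi^W|^2\big)dt+\bar K\,de. \tag{7}$$

**Step 2: the new control.** Solve the forward equation for $J'$ with the feedback
$$Z'=Z+NK_y(t,Y)Z-\psi^B,\qquad m=e\vee j^* .$$
As a functional of the path $j$, $N_t$ is $3$-Lipschitz in the supremum norm. The coefficients of this SDE are thus Lipschitz in the path, with constant $\kappa_0+3\kappa|Z_t|$. Both this constant and the coefficients at $J'=J$ are a.s. square integrable in time. Localization and Picard iteration give a strong solution on $[0,T]$.

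Put $U'=U+V^W-\psi^W$ and $Y_0'=Y_0+V_0-\psi_0$. Since $V_0\le\bar Ke_0$, we have $Y_0'\le Y_0-e_0$, the required bound.

**Step 3: it superhedges.** The process $y-V+\psi$ starts at $0$ and has no martingale part. Its differential is
$$\Big[\Delta-v+\frac\Lambda e\big(|\psi^B|^2+|\psi^W|^2\big)\Big]dt+\bar K\,de-K\,d\mathcal L .$$
We have $z-V^B=-\psi^B$ and $N\ge e$. By (6), the bracket is nonnegative while $N\le M+1$. On an interval where $|j|<m$, the process $m$ can increase only through $e$, so $d\mathcal L\le de$. Consequently,
$$Y'\ge Y+V-\psi\ge N-1 \tag{8}$$
up to the first time $N$ reaches $M+1$.

Stop the primed control when $Y'$ first reaches $M$. By (8), this happens no later than $N$ reaches $M+1$. If it happens, then $Y_T'=M\ge H(J')$. Otherwise (8) holds at $T$, and
$$Y_T'\ge Y_T+Lj_T^*-\varepsilon1_F\ge H(J)+Lj_T^*\ge H(J').$$
In both cases $Y'\ge-1$, so $Y'\ge0$ by Lemma 7(c). ∎

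### 4.5 Rigidity

The one-sided bound of Lemma 9 forces controls with nearly equal capital to be close.

**Lemma 11.** *Consider two controls, a number $\varepsilon>0$, and a stopping time $\tau\le T$. Suppose*
$$|y_0|\le\varepsilon,\qquad y_t\ge-K_1(\varepsilon\vee j_t^*)\quad\text{for }t\le\tau .$$
*Define $N$ using $m_t=\varepsilon\vee j_t^*\vee\max_{[0,t]}y$.*

*(a) Suppose the $\mathbb P$-drift of $y$ is at most $N(\eta+C_1r^2)$ on $[0,\tau]$, for a process $\eta\ge0$ and a constant $C_1$. Then*
$$\mathbb E\Big[\log\frac{N_\tau}{\varepsilon}+\int_0^\tau\frac{|z|^2+|u|^2}{N^2}dt\Big]\le C\Big(1+\mathbb E\int_0^\tau\eta\,dt\Big).$$

*(b) If $\varepsilon<1$, then without any extra assumption on the drift,*
$$\mathbb P\Big(\int_0^\tau(|z|^2+|u|^2)dt>\sqrt\varepsilon\Big)\le\frac{C}{\log(1/\varepsilon)}\Big(1+\mathbb E\int_0^\tau(|Z|^2+\ell^2|J|^2)dt\Big).$$

*The constants do not depend on $\varepsilon$.*

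*Proof.* (a) On $[0,\tau]$, the ratio $R=y/N$ lies in $[-K_1,1]$. Its quadratic variation has rate
$$s^2=r^2+|u-R\beta|^2/N^2 .$$
Its finite-variation part consists of $-R\,d\mathcal L/N$ and the drift
$$\frac{\operatorname{drift}(y)}{N}-\frac{R\alpha}{N}-\frac{(u-R\beta)\cdot\beta}{N^2}\le\eta+C_2(1+s^2),$$
where we used (5). Enlarge $C_2$ so that the drift of $\log N$ is at most $C_2(1+s^2)$. Put
$$\gamma=4C_2+2,\qquad \Phi=\log(N/\varepsilon)-e^{\gamma(1-R)} .$$
The drift of $\Phi$ is at most
$$C_2(1+s^2)+\gamma e^{\gamma(1-R)}\Big[\eta+C_2(1+s^2)-\frac\gamma2s^2\Big]\le C(1+\eta)-s^2 .$$

Its remaining finite-variation term is $(1-\gamma Re^{\gamma(1-R)})\,d\mathcal L/N$. By (4), $d\mathcal L$ is carried by $\{y=m\}$. There $R\ge\frac12$, so this term is nonpositive.

Now $\Phi_0\le0$ and $\Phi\ge\log(N/\varepsilon)-C$. Localization and Fatou's lemma bound $\mathbb E[\log(N_\tau/\varepsilon)+\int_0^\tau s^2dt]$ as required. Finally, $(|z|^2+|u|^2)/N^2\le C(1+s^2)$ by (5).

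(b) Let $\tau'$ be the minimum of $\tau$ and the first time $m=\sqrt\varepsilon$. On $[0,\tau']$ we have $N\le2\sqrt\varepsilon\le2$. There the $\mathbb P$-drift of $y$ satisfies
$$\Delta+z\cdot\theta(t,J)\le CN(1+|Z|^2+\ell^2|J|^2+r^2).$$
Apply (a) at $\tau'$ and call the resulting bound $A$. Then
$$\mathbb P(\tau'<\tau)\le\frac{2A}{\log(1/\varepsilon)},\qquad \mathbb E\int_0^{\tau'}(|z|^2+|u|^2)dt\le4\varepsilon A .$$
Use Markov's inequality and $\sqrt\varepsilon\,\log(1/\varepsilon)\le1$. ∎

## 5. Proof of Theorem 6

### Part (a)

By translation, assume $0\le H\le M$. By Lemma 7(c), superhedges with wealth bounded below have $Y\ge0$. Let $\pi\in[0,M]$ be the infimum of their capitals.

**Existence.** Choose superhedges with $M\ge Y_0^k\to\pi$. Stopping at level $M$ preserves superhedging, so we may assume $0\le Y^k\le M$. Let $\mathbb Q^k$ be their measures, and put $\mathcal R^k=Y_T^k-H(J^k)\in[0,M]$. Lemma 10 gives, for $0<\varepsilon\le1$,
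$$\mathbb Q^k(\mathcal R^k\ge\varepsilon)^q\le(\bar K+1)(Y_0^k-\pi)/\varepsilon .$$
Hence $\mathbb E^{\mathbb Q^k}\mathcal R^k\to0$.

Fix $\varepsilon\in(0,1)$. Take control $k$ as unprimed and control $l$ as primed. Since control $l$ superhedges,
$$Y_T^k-Y_T^l\le Lj_T^*+\mathcal R^k .$$
Let $\tau^{kl}=T\wedge\inf\{t:y_t<-K_1(\varepsilon\vee j_t^*)\}$. Lemmas 9 and 7(b) give $\sup_l\mathbb P(\tau^{kl}<T)\to0$ as $k\to\infty$. For large $k,l$ we also have $|y_0|\le\varepsilon$. Lemmas 11(b) and 7(a) therefore yield
$$\limsup_{k,l\to\infty}\mathbb P\Big(\int_0^T\big(|Z^k-Z^l|^2+|U^k-U^l|^2\big)dt>\sqrt\varepsilon\Big)\le\frac C{\log(1/\varepsilon)} .$$
So the controls are Cauchy in $L^2(dt)$ in probability. By continuity, their limit is a superhedge with $Y_0=\pi$ and $0\le Y\le M$. By Lemma 10 and the definition of $\pi$, it leaves no surplus. It therefore replicates $H$.

**Uniqueness.** Let $Y'\ge0$ be any superhedge with capital $\pi$. Lemma 9 gives $y\ge-K_1j^*$. Lemma 11(b), with $\varepsilon\downarrow0$, gives $z=u=0$.

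If a control replicates $H$ with bounded wealth $Y'$, then $0\le Y'\le M$ by Lemma 7(c) and symmetry. Lemma 9 with the roles exchanged gives $Y_0'\le\pi$. So it is the control already found. The statement about subhedges follows by symmetry. ∎

### Part (b)

**Step 1: knock-out approximations.** Let *system $k$* be (3) with $b,c,g$ multiplied by $1_{[0,\tau_k]}$. By (a), the claim
$$H^k=(H\wedge k)1_{\{\tau_k=T\}}$$
is replicated in system $k$ by a control with $0\le Y^k\le\sup H^k$.

After $\tau_k$, $Y^k$ is a bounded martingale, and its terminal value is zero on $\{\tau_k<T\}$. On that event $Y^k,Z^k,U^k$ therefore vanish after $\tau_k$. Thus the same control replicates $H^k$ in the original system. Let $J^k$ denote its state there.

Consider any control of the original system with $Y'\ge0$ that superhedges $H^k$. Stopped at $\tau_k$, it superhedges $H^k$ in system $k$. Lemma 9 gives
$$Y'_t-Y^k_t\ge-K_1(J'-J^k)^*_t \tag{9}$$
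for $t\le\tau_k$, and (9) is trivial afterwards. Since $\ell=0$, **the constant $K_1$ does not depend on $k$.** Inequality (9) applies to control $l$ for each $l\ge k$, and to every nonnegative superhedge of $H$. Hence $Y_0^k$ increases to a limit at most $\pi$.

**Step 2: tightness.** We claim that, for each $i$, the variables $(Y^k)^*_{\tau_i}$ are bounded in probability uniformly in $k$.

This is clear if $H$ is bounded. If $g\le0$, each $Y^k$ is a nonnegative supermartingale starting at or below $\pi$, and the maximal inequality applies.

If $g\ge0$, fix a superhedge $Y'\ge0$ of $H$. Apply Lemma 11(a) in system $i$ to the pair $(Y^k,Y')$, using (9) and $\varepsilon=1+Y_0'$. Then $N\ge1$, and the drift of $y$ is at most $g(t,Z')$. So we may take $\eta=g(t,Z')$. Let $\tau$ be the minimum of $\tau_i$ and the time at which $\int\eta\,dt$ reaches a large fixed level. The lemma bounds $\mathbb E\log(N_\tau/\varepsilon)$ uniformly in $k$. Since $Y^k\le Y'+K_1N$, the claim follows.

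**Step 3: convergence.** Fix $i$ and $M>\pi$. Let $T^k$ be the minimum of $\tau_i$ and the first time $Y^k=M$. Lemma 7(a) in system $i$ gives $\mathbb E\int_0^{T^k}|Z^k|^2dt\le C_{i,M}$. By (9) and Lemma 11(b), for $0<\varepsilon<1$,
$$\limsup_{l\ge k\to\infty}\mathbb P\Big(\int_0^T\big(|Z^k-Z^l|^2+|U^k-U^l|^2\big)dt>\sqrt\varepsilon\Big)\le\frac{C_{i,M}}{\log(1/\varepsilon)}+\sup_k\mathbb P(T^k<T).$$
By Step 2, the last term is arbitrarily small if we take $i$ large and then $M$ large. The controls are therefore Cauchy.

By continuity, their limit satisfies $0\le Y\le\sup H$ and $Y_T=H(J)$. Its capital is at most $\pi$, hence equal to $\pi$.

If $Y'\ge0$ is any superhedge with capital $\pi$, the same estimate holds with that control in place of control $l$. It must then be the limit. ∎

## 6. Proofs of the market results

**Theorems 1 and 2.** Since $\sigma$ and $\Sigma$ are invertible, $(X,\chi)\mapsto(Z,U)$ is a bijection. Substitute $X=(\sigma^\top)^{-1}Z$ in (2). The state $J=(I,\int(I+\Gamma X)dt)$ has coefficients linear in $(J,Z)$ and no $dB$ term. The wealth equation has
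$$g=-\tfrac12X\cdot\mu X-X\cdot\rho\Gamma X,\qquad \theta=-\sigma^{-1}\rho I .$$
Under the hypotheses of Theorem 1, (A) holds and Theorem 6(a) applies.

If $\rho=0$, then $\theta=0$ and (A) holds locally with $\kappa_0=1$. If $\mu$ is positive semidefinite, then $g\le0$, and the mirrored system has $g\ge0$. Theorem 6(b) gives both halves of Theorem 2. ∎

**Proposition 3.** Let $\tau$ be a stopping time, $x$ an $\mathcal F_\tau$-measurable position, and $\phi$ a progressive process with square-integrable paths. On $\{\tau<T\}$ and for $t\ge\tau$, put
$$\phi_t^k=x\Big(1-k\frac{t-\tau}{T-\tau}\Big)^++\big(1\wedge k(t-\tau)\wedge k(T-t)\big)\,k\int_{(t-1/k)^+}^t\phi_s\,ds .$$
These processes are adapted and absolutely continuous. They run from $x$ to $0$ and converge to $\phi$ in $L^2[\tau,T]$.

Apply this first to $X$, obtaining $X^k$. The holding in $G$ that produces the exposure $U$ when paired with $X^k$ has square-integrable paths. Apply the construction to that holding and take a diagonal sequence. We obtain smooth continuations from any given positions at $\tau$, with exposures converging to $(Z,U)$ in $L^2[\tau,T]$ in probability. Taking $\tau=0$ and using continuity proves the first assertion.

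For $\rho=0$ we use the iteration of Levental–Skorohod [15] and Bank–Baum [2]. The increments of $\mathcal X=(Y,I,\int\Gamma X\,dt)$ after $\tau$ depend only on the exposures after $\tau$. Set $T_0=0$. Given a smooth continuation from $T_i$, let $T_{i+1}$ be the first time its increment of $\mathcal X$ since $T_i$ differs from the target increment by $2^{-i}\varepsilon$, capped at $T$. Choose the continuation so that $\mathbb P(T_{i+1}<T)\le2^{-i}$, and follow it until $T_{i+1}$.

Almost surely $T_i=T$ for some $i$. The resulting strategy is therefore smooth, and its error in $\mathcal X$ is at most $2\varepsilon$. Since $\int D\,dt=\int I\,dt+\int\Gamma X\,dt$, rescaling $\varepsilon$ completes the proof. ∎

**Corollary 4.** In Roch's notation take $B=B_1$, $W=(B_2,B_3)$ and $\Gamma=2\lambda M$. His swaps and his liquidity process are driven by $W$ alone. His coefficients are continuous, so (1) holds with locally bounded coefficients and $\rho=0$. For smooth strategies his quadratic-variation costs vanish, and his self-financing equation is (2).

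For bounded $h$, apply Theorem 2 after adding a constant.

Otherwise let $L=|x|\operatorname{Lip}(h)$, and let $\varsigma\in\{-1,1\}$ be the sign of $x$. Hold $X\equiv\varsigma L$. Since $\Gamma\ge0$,
$$|x\,h(S_T+I_T)|\le|x|h(0)+LS_T+L^2\Gamma_T^* .$$
The variable $\Gamma_T^*$ is integrable and $W$-measurable. Hence $\mathbb E[\Gamma_T^*\mid\mathcal F_t]$ is the value of a portfolio in $G$. Adding a multiple of this portfolio and cash, we obtain wealth satisfying
$$
\begin{aligned}
\varsigma Y_t&=|x|h(0)+LS_t-\tfrac{\varsigma}{2}L^2(\Gamma_t-\Gamma_0)+\tfrac32L^2\,\mathbb E[\Gamma_T^*\mid\mathcal F_t]\\
&\ge|x|h(0)+LS_t+L^2\Gamma_t^* .
\end{aligned}
$$
For $x\ge0$ this is a nonnegative superhedge. For $x<0$ it is a nonpositive subhedge. Theorem 2 gives replication, and Proposition 3 gives the last assertion. ∎

**Proposition 5.** Sufficiency follows from Theorem 2. For necessity, the computation leading to (2) now shows that wealth is a local martingale with $B$-integrand
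$$Z=\sigma X-\tfrac12\zeta^0X^2 .$$
Every strategy therefore satisfies $\zeta^0Z\le\sigma^2/2$.

Suppose $\zeta^0\ne0$ on a set of positive $dt\otimes d\mathbb P$-measure. Choose a progressive subset $E$ of positive measure on which $\sigma^2/|\zeta^0|$ is bounded, and put $Z^\circ=1_E\,\sigma^2/\zeta^0$. Let $\tau$ be the first time $|\int Z^\circ dB|=1$, capped at $T$. The set $E\cap[0,\tau]$ has positive measure, since otherwise the integral would vanish up to $\tau$, forcing $\tau=T$.

A bounded wealth process replicating $\int_0^\tau Z^\circ dB$ is a martingale, so it has $Z=Z^\circ$ on $[0,\tau]$. On $E\cap[0,\tau]$ this gives $\zeta^0Z=\sigma^2$, a contradiction. ∎

## 7. Scope

The results concern linear impact without a bid–ask spread, and Lipschitz claims settled after liquidation. They do not contain the nonlinear impact functions of [5, 7] or the settlement conventions of [8, 13]. With resilience, we have treated only bounded coefficients and bounded claims. Exact replication takes place in the closure of the smooth strategies, and Proposition 3 describes what smooth strategies themselves achieve.

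## References

1. J. Ackermann, T. Kruse, M. Urusov, *Reducing Obizhaeva–Wang type trade execution problems to LQ stochastic control problems*, arXiv:2206.03772; *Multi-asset optimal trade execution with stochastic cross-effects*, arXiv:2503.05594.
2. P. Bank, D. Baum, *Hedging and portfolio optimization in financial markets with a large trader*, Math. Finance 14 (2004).
3. P. Bank, Y. Dolinsky, *Continuous-time duality for super-replication with transient price impact*, Ann. Appl. Probab. 29 (2019).
4. E. Bayraktar, J. Li, *Stochastic Perron for stochastic target problems*, arXiv:1604.03906.
5. D. Becherer, T. Bilarev, *Hedging with physical or cash settlement under transient multiplicative price impact*, Finance Stoch. 28 (2024).
6. M. Beiglböck, P. Siorpaes, *Pathwise versions of the Burkholder–Davis–Gundy inequality*, Bernoulli 21 (2015).
7. B. Bouchard, G. Loeper, Y. Zou, *Almost-sure hedging with permanent price impact*, Finance Stoch. 20 (2016).
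8. B. Bouchard, X. Tan, *Understanding the dual formulation for the hedging of path-dependent options with price impact*, arXiv:1912.03946.
9. U. Çetin, R. Jarrow, P. Protter, *Liquidity risk and arbitrage pricing theory*, Finance Stoch. 8 (2004).
10. A. Fromm, P. Imkeller, *Existence, uniqueness and regularity of decoupling fields to multidimensional fully coupled FBSDEs*, arXiv:1310.0499.
11. K. Hu, Z. Ren, N. Touzi, *On path-dependent multidimensional forward-backward SDEs*, arXiv:2201.05016.
12. Y. Hu, S. Peng, *Solution of forward-backward stochastic differential equations*, Probab. Theory Related Fields 103 (1995).
13. D. Itkin, L. Sánchez-Betancourt, *When hedging changes the payoff: option replication with price impact and execution costs*, arXiv:2609.36257.
14. M. Kobylanski, *Backward stochastic differential equations and partial differential equations with quadratic growth*, Ann. Probab. 28 (2000).
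15. S. Levental, A. V. Skorohod, *On the possibility of hedging options in the presence of transaction costs*, Ann. Appl. Probab. 7 (1997).
16. J. Ma, P. Protter, J. Yong, *Solving forward-backward stochastic differential equations explicitly: a four step scheme*, Probab. Theory Related Fields 98 (1994).
17. J. Ma, Z. Wu, D. Zhang, J. Zhang, *On well-posedness of forward-backward SDEs: a unified approach*, Ann. Appl. Probab. 25 (2015).
18. A. F. Roch, *Liquidity risk, price impacts and the replication problem*, Finance Stoch. 15 (2011).
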